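# On the hardness of multi-level facility location with hard capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $k$-level facility location, every client has to pass through an open facility on each of $k$ levels, in a prescribed order. The goal is to minimize the opening costs plus the total distance travelled in a metric space.

Without capacities, there is a $3$-approximation for any number of levels. With hard capacities, there is a $5$-approximation for one level. When both features are present, the best guarantee we know of is $2k+O(1)$, due to Du, Wang and Xu. This leaves open whether a factor independent of $k$ is possible.

We show that it is not, unless $\mathrm P=\mathrm{NP}$. For every fixed $k$, the problem is NP-hard to approximate within $\Omega(\log k)$, even if capacities may be exceeded by an arbitrary constant factor. If $k$ is part of the input, then no $(\log n)^{1-\varepsilon}$-approximation exists unless NP has quasi-polynomial algorithms. We complement this with two algorithms. The first achieves a constant factor with $(1+\varepsilon)$ overload when all capacities are of comparable size. The second shows that $\Theta(\log k)$ is the right factor for the connection cost when capacities and opening budget are relaxed polylogarithmically.

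## 1 Introduction

Imagine that a region wants to set up a recycling system for batteries. Every shipment has to be sorted, discharged, dismantled, shredded and refined, in this order. For each stage there is a list of possible sites, and each site has a price and a maximum throughput. Some stages take place in a few large plants, while others need many small workshops. The planner has to pick sites and route the shipments so that construction and transport together are cheap.

This is an instance of *$k$-level facility location with hard capacities*. Each of its two ingredients is well understood on its own. Aardal, Chudak and Shmoys [ACS99] give a $3$-approximation for the uncapacitated problem with any number of levels. A constant factor is also known for *soft* capacities, where a site may be bought several times [BK01]. For a single level with hard capacities, Pál, Tardos and Wexler [PTW01] obtain a constant factor by local search. Bansal, Garg and Gupta [BGG12] achieve a factor of $5$, and An, Singh and Svensson [ASS17] give an LP-based constant-factor algorithm.

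For the combination, Du, Wang and Xu [DWX10] give a $(k+2+\sqrt{k^2+2k+5}+\varepsilon)$-approximation. The linear dependence on $k$ is easy to explain. One can solve a one-level problem for each level and chain the results, but then a client may pay for a full trip on every level. To our knowledge, no sublinear factor is known. The lower bounds that we are aware of come from the uncapacitated problem [GK99, KS12], so they cannot exceed $3$.

The obstacle to a better lower bound is the triangle inequality. A reduction may intend a client to use certain connections only. However, the client can always jump to a nearby facility instead, and this costs no more than a constant times the length of the gadget. A single gadget therefore yields only a constant gap.

Our main result overcomes this by nesting gadgets of many different lengths. In the intended solution, a client crosses gadgets of all lengths at once and pays for its route only once. If the underlying formula is unsatisfiable, then jumps are necessary at every length, and their costs add up.

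**Theorem 1.** *Let $k\ge 6$ and $\lambda\ge1$ be constants, and let $m=\lfloor\log_6 k\rfloor$. For $k$-level facility location with hard capacities, it is NP-hard to compute a solution of cost at most $(1+m/15)\,\mathrm{OPT}$, even if this solution may load every facility with up to $\lambda$ times its capacity.*

In particular, no constant factor works for all $k$ unless $\mathrm P=\mathrm{NP}$. The hard instances are quite restricted. All clients are at the same point, the metric comes from an unweighted graph, and all facilities on a level have the same capacity and the same price.

If $k$ may grow, we get a nearly logarithmic bound in the number $n$ of clients and facilities.

**Theorem 2.** *Let $k$ be part of the input. For every $\varepsilon\in(0,1)$, there is no polynomial-time $(\log n)^{1-\varepsilon}$-approximation unless $\mathrm{NP}\subseteq \mathrm{DTIME}(2^{\mathrm{polylog}\,n})$. Under the Exponential Time Hypothesis, there is no polynomial-time $o(\log n/(\log\log n)^2)$-approximation.*

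The reduction uses small capacities to spread the clients out, and large, expensive facilities to bring them together again. Such differences in size are necessary for any lower bound that tolerates overload.

**Theorem 3.** *Let $R$ be the ratio of the largest to the smallest capacity, and let $\varepsilon\in(0,1]$. In polynomial time, one can compute a solution of cost at most $(12+2R/\varepsilon)\,\mathrm{OPT}$ that exceeds capacities by a factor of at most $1+\varepsilon$.*

Our lower bound also survives if both the capacities and the opening cost are relaxed by polylogarithmic factors. In this form, it is tight.

**Theorem 4.** *Fix $k\ge6$. Given an instance and a budget $B$, let $C^*$ be the smallest connection cost of a feasible solution with opening cost at most $B$, and assume that such a solution exists.*

*(a) A randomized polynomial-time algorithm finds, with constant probability, a solution with connection cost $O(\log k)\cdot C^*$ that exceeds $B$ and the capacities by factors polylogarithmic in $n$. The constant in $O(\log k)$ is absolute.*

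*(b) No such algorithm guarantees connection cost at most $(1+\lfloor\log_6k\rfloor/29)\cdot C^*$, unless NP has randomized quasi-polynomial algorithms.*

Section 2 contains all lower bounds. Theorem 3 is shown in Section 3 and Theorem 4(a) in Section 4. For algorithms that respect all capacities, the best factor now lies between $\Omega(\log k)$ and $O(k)$. We do not close this gap.

**Additional related work.** In several other metric location problems, hard capacities have recently turned out to cost only a constant factor. Zhao and Xiao [ZX26] show this for capacitated-cable facility location, and for location routing when every depot can fill a vehicle. Dabas [Dab26] shows it for facility location with outliers. For capacitated $k$-median, constant factors are known with $(1+\varepsilon)$ violations; see Dai and Li [DL26]. By Theorem 1, the multi-level problem behaves differently, even with large violations.

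We build on several known techniques. Replacing every edge of a graph recursively by a gadget is the construction behind diamond graphs [IW91, LR10]. Chuzhoy, Gupta, Naor and Sinha [CGNS08] nest set cover instances to obtain $\Omega(\log\log n)$ hardness for network design problems. Decoding a labeling from short lists is standard in reductions from Label Cover [LY94]. In Section 3, we move a fractional solution to the centers of an unconstrained integral solution and round it by a min-cost flow, as Bercea et al. [BGK+18] do for fair clustering. Section 4 uses top-down rounding of an LP indexed by paths [GKR00, BCG09] and the assignment by repeated trials of Kleinberg and Tardos [KT02].

### Preliminaries

**Clients, levels and routes.** We are given clients of unit demand and disjoint sets of facilities $F_1,\dots,F_k$. They are located in a metric space with distance $d$, and several of them may share a location. Facility $i$ has an opening cost $f_i\ge0$ and a positive integer capacity $u_i$.

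A *route* for a client at $x_0$ is a sequence $x_1,\dots,x_k$ with $x_t\in F_t$. It consists of the $k$ *steps* $(x_{t-1},x_t)$, and its length is $\sum_t d(x_{t-1},x_t)$.

**Solutions.** A solution opens some facilities and gives every client a route through open facilities. Its cost is $\mathrm{open}+\mathrm{conn}$, where $\mathrm{open}$ is the total opening cost and $\mathrm{conn}$ is the total length of the routes.

The *load* of a facility is the number of routes through it. A solution is *$\lambda$-feasible* if every facility $i$ has load at most $\lambda u_i$, and *feasible* if it is $1$-feasible. $\mathrm{OPT}$ always refers to feasible solutions, and we assume that one exists.

Once the open facilities are fixed, finding routes is a min-cost flow problem with node capacities. Fractional routings under integer load bounds can therefore be made integral at no extra cost.

**Label Cover.** An instance consists of a bipartite graph $(X,Y,E)$, label sets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_e:\Sigma_X\to\Sigma_Y$ for every edge $e$. A labeling $\sigma$ *satisfies* $e=(p,q)$ if $\pi_e(\sigma(p))=\sigma(q)$. The instance is *biregular* if all vertices in $X$ have the same degree and all vertices in $Y$ have the same degree. We use the following standard consequence of the PCP theorem and parallel repetition.

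**Theorem 5** ([AS98, ALM+98, Raz98]; see [Fei98] for regularity)**.** *Given a 3SAT formula with $s$ clauses and $\delta\in(0,1/2]$, one can construct a biregular Label Cover instance with the following properties in time $s^{O(\log(1/\delta))}$. If the formula is satisfiable, then some labeling satisfies all edges. Otherwise, every labeling satisfies at most $\delta|E|$ edges.*

## 2 Hardness of $k$-level facility location with hard capacities

The reduction has two positive integer parameters, $m$ and $\lambda$. We set
$$k=6^m,\qquad \ell=6\lambda^2,\qquad \delta=\ell^{-5},$$
and apply Theorem 5 with this $\delta$ to a given formula.

### 2.1 Step 1: Building the instance

**The gadget.** The gadget $\Gamma$ is a graph with seven layers $\Gamma_0,\dots,\Gamma_6$. The set $A_b$ contains its edges from $\Gamma_b$ to $\Gamma_{b+1}$. The table defines these sets, together with numbers $\nu_b$ and $\eta_b$. They count the vertices of $\Gamma_b$ and the edges of $A_b$ that the intended solution will use.

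| $b$ | layer $\Gamma_b$ | edges $A_b$ | $\nu_b$ | $\eta_b$ |
|---|---|---|---|---|
| 0 | a source | source to $o$ | – | $1$ |
| 1 | one vertex $o$ | $o$ to every $p\in X$ | $1$ | $\lvert X\rvert$ |
| 2 | $X$ | $p$ to every $(p,\sigma)$ | $\lvert X\rvert$ | $\lvert X\rvert$ |
| 3 | $X\times\Sigma_X$ | $(p,\sigma)$ to $(e,\sigma)$ for every $e$ incident to $p$ | $\lvert X\rvert$ | $\lvert E\rvert$ |
| 4 | $E\times\Sigma_X$ | $(e,\sigma)$ to $(q,\pi_e(\sigma))$, where $e=(p,q)$ | $\lvert E\rvert$ | $\lvert E\rvert$ |
| 5 | $Y\times\Sigma_Y$ | every $(q,\tau)$ to the sink | $\lvert Y\rvert$ | $\lvert Y\rvert$ |
| 6 | a sink | – | – | – |

By biregularity, all $\nu_b$ and $\eta_b$ divide $|E|$.

**Nesting the gadget.** Let $G_0$ be a single edge from a source in layer $0$ to a sink in layer $k$. For $g=1,\dots,m$, let $L_g=6^{m-g}$. We obtain $G_g$ from $G_{g-1}$ by replacing every edge $z$ with a fresh copy of $\Gamma$, whose source and sink are the lower and the upper end of $z$.

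If $z$ starts in layer $t_0$ and $v\in\Gamma_b$ with $1\le b\le5$, then we call the copy of $v$ by the name $(z,v)$ and put it into layer $t_0+bL_g$. Thus every edge of $G_g$ joins two layers at distance $L_g$. An edge of $G_g$ is described by a sequence of $g$ gadget edges, one for each replacement. If these belong to $A_{b_1},\dots,A_{b_g}$, then the edge starts in layer $\sum_{a\le g}b_aL_a$.

The final graph $G_m$ is connected, has layers $0,\dots,k$, and its edges join consecutive layers. The vertices of $G_g$ are exactly the vertices of $G_m$ whose layer is divisible by $L_g$. Every edge of $G_g$ has turned into a subgraph of $G_m$, which we call its *strand*. A strand is attached to the rest of $G_m$ only at its two ends.

**Windows.** A *window* of generation $g$ is an interval $W=[t_0,t_0+6L_g]\subseteq[0,k]$ where $t_0$ is a multiple of $6L_g$. Its *scale* is $L_W=L_g$. Its *checkpoints* are the five layers $t_0+bL_g$ for $b=1,\dots,5$. Its *blocks* are the edges of $G_{g-1}$ that start in layer $t_0$.

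Every layer $1,\dots,k-1$ is a checkpoint of exactly one window, determined by the last nonzero digit of its number in base $6$. There are $6^{g-1}$ windows of generation $g$, so
$$\sum_W L_W=\frac{mk}{6}.\tag{1}$$
We write $t_0=\sum_{a<g}b_aL_a$ with digits $b_a\in\{0,\dots,5\}$ and define $S_W=\prod_{a<g}\eta_{b_a}$. The intended solution will use $S_W$ blocks of $W$.

**Clients and facilities.** The metric is the shortest path metric of $G_m$ with unit edge lengths. We place $D=|E|^m$ clients at the source, and $F_t$ consists of the vertices in layer $t$. The sink has capacity $D$ and is free. Every facility in the $b$-th checkpoint of a window $W$ has
$$\text{capacity}\quad\frac{D}{S_W\nu_b}\qquad\text{and opening cost}\quad \frac{L_W}{\lambda}\cdot\frac{D}{S_W\nu_b}.$$
The capacities are integers because $S_W\nu_b$ is a product of at most $m$ divisors of $|E|$. The instance can be built in time $s^{O(m\log(2\lambda))}$, and this also bounds $n$.

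Notice that routes do not have to follow the edges of $G_m$. A step may join any two vertices in consecutive layers, and its length is a positive integer.

### 2.2 Step 2: Routing along a satisfying labeling

**Lemma 6.** *If the formula is satisfiable, then there is a feasible solution with $\mathrm{conn}=kD$ and $\mathrm{open}=\frac{5m}{6\lambda}\,kD$.*

*Proof.* Let $\sigma$ satisfy all edges. For $e=(p,q)\in E$, the gadget contains the path $P_e$ given by
$$\text{source},\ o,\ p,\ (p,\sigma(p)),\ (e,\sigma(p)),\ (q,\sigma(q)),\ \text{sink}.$$
Suppose that $e$ is uniformly random. By biregularity, the vertex of $P_e$ in $\Gamma_b$ is uniform over a set of $\nu_b$ vertices, and the edge of $P_e$ in $A_b$ is uniform over a set of $\eta_b$ edges.

We identify the clients with the tuples $(e_1,\dots,e_m)\in E^m$. The route of a client starts out as the only edge of $G_0$. In generation $g$, we replace each of its edges with the path $P_{e_g}$ in the corresponding copy of $\Gamma$. The result is a path of length $k$ in $G_m$.

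Consider the $b$-th checkpoint of a window $W$ of generation $g$ with digits $b_1,\dots,b_{g-1}$. The client visits a facility $(z,v)$ there. The $a$-th entry of $z$ is the edge of $P_{e_a}$ in $A_{b_a}$, and $v$ is the vertex of $P_{e_g}$ in $\Gamma_b$. For a uniformly random client, these $g$ entries are independent. Hence $(z,v)$ is uniform over $S_W\nu_b$ facilities.

We open exactly these facilities. Each of them is loaded to its capacity, and together they cost $L_WD/\lambda$. Summing over the five checkpoints of all windows and using (1) gives the opening cost. ∎

### 2.3 Step 3: Forcing long steps in every window

We call a client *smooth in $W$* if all its steps between the first and the fifth checkpoint of $W$ have length at most $L_W$. A smooth client may leave the edges of $G_m$ many times. Nevertheless, it follows the gadget at the scale of $W$.

**Lemma 7.** *If a client is smooth in $W$, then there are a block $z$, an edge $e=(p,q)\in E$ and a label $\sigma\in\Sigma_X$ such that its facilities in the five checkpoints are*
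$$(z,o),\quad (z,p),\quad (z,(p,\sigma)),\quad (z,(e,\sigma)),\quad (z,(q,\pi_e(\sigma))).$$

*Proof.* Let $W$ have generation $g$ and scale $L$. Let $x_1,\dots,x_k$ be the route, and let $t$ and $t+L$ be consecutive checkpoints. We show that $x_t$ and $x_{t+L}$ are adjacent in $G_g$. For $L=1$ this is immediate, since then $G_g=G_m$. So assume that $L\ge6$. In particular, $L$ is even.

Consider the band of layers strictly between $t-L$ and $t+L$. A vertex of the band that is not in layer $t$ lies in the interior of the strand of a unique edge of $G_g$. This strand has exactly one end in layer $t$, which we call the *anchor* of the vertex. A vertex in layer $t$ is its own anchor. Adjacent vertices of the band have the same anchor. Thus a path between two vertices with different anchors has to visit layer $t-L$ or layer $t+L$.

Now let $0\le a<L/2$. If $x_{t+a}$ and $x_{t+a+1}$ had different anchors, then
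$$d(x_{t+a},x_{t+a+1})\ge (L-a)+(L-a-1)\ge L+1,$$
which contradicts smoothness. So the strand that contains $x_{t+L/2}$ has $x_t$ as its lower end. The symmetric argument in the band around layer $t+L$ shows that its upper end is $x_{t+L}$. Hence $x_t$ and $x_{t+L}$ are adjacent in $G_g$.

The five facilities therefore form a path in $G_g$. They were all created in generation $g$, and such a vertex has neighbors in $G_g$ only within its own copy of $\Gamma$. So they belong to the same block, and the edges of the gadget give the claimed form. ∎

Given a solution, we call a window $W$ *cheap* if at most $\lambda S_W\nu_b$ facilities are open in its $b$-th checkpoint, for every $b=1,\dots,5$.

**Lemma 8.** *Assume that the formula is unsatisfiable. If $W$ is a cheap window of a $\lambda$-feasible solution, then at most $D/2$ clients are smooth in $W$.*

*Proof.* Write $S=S_W$. Let $Z$ be the set of blocks $z$ for which $(z,o)$ is open. For a block $z$ and a vertex $v\in X\cup Y$, let $\Lambda(z,v)$ be the list of labels $\sigma$ for which $(z,(v,\sigma))$ is open. Since $W$ is cheap,
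$$|Z|\le\lambda S,\qquad \sum_{z,\ p\in X}|\Lambda(z,p)|\le\lambda S|X|,\qquad \sum_{z,\ q\in Y}|\Lambda(z,q)|\le\lambda S|Y|.\tag{2}$$
By Lemma 7, every smooth client determines a block $z\in Z$, an edge $e=(p,q)$ and a label $\sigma\in\Lambda(z,p)$ with $\pi_e(\sigma)\in\Lambda(z,q)$. We split the smooth clients into three groups and bound each by $\lambda^2D/\ell=D/6$.

*Group 1: $|\Lambda(z,p)|>\ell$.* By (2), there are at most $\lambda S|X|/\ell$ such pairs $(z,p)$. The facility $(z,p)$ has load at most $\lambda D/(S|X|)$. So the group has at most $\lambda^2D/\ell$ clients.

For the other two groups, fix a pair $(z,e)$ with $e=(p,q)$ and $|\Lambda(z,p)|\le\ell$. The smooth clients of this pair pass through at most $\ell$ different facilities $(z,(e,\sigma))$. Hence there are at most $\ell\lambda D/(S|E|)$ of them. It thus suffices to show that each of the two groups involves at most $\lambda S|E|/\ell^2$ pairs $(z,e)$.

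*Group 2: $|\Lambda(z,p)|\le\ell$ and $|\Lambda(z,q)|>\ell^2$.* By (2), at most $\lambda S|Y|/\ell^2$ pairs $(z,q)$ have such a long list. Every $q$ has degree $|E|/|Y|$, which gives the bound on the number of pairs $(z,e)$.

*Group 3: $|\Lambda(z,p)|\le\ell$ and $|\Lambda(z,q)|\le\ell^2$.* Fix $z\in Z$. Give every vertex $v$ an independent, uniformly random label from $\Lambda(z,v)$, or an arbitrary label if the list is empty. If $(z,e)$ belongs to a client of this group, then $e$ is satisfied with probability at least $\ell^{-3}$. No labeling satisfies more than $\delta|E|$ edges, so there are at most $\ell^3\delta|E|=|E|/\ell^2$ such edges. Multiplying by $|Z|\le\lambda S$ gives the bound. ∎

### 2.4 Step 4: Adding up the scales

One long step can make a client non-smooth in windows of several generations. Since their scales form a geometric sequence, the step pays for all of them.

**Lemma 9.** *If the formula is unsatisfiable, then every $\lambda$-feasible solution satisfies*
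$$\mathrm{conn}+\frac5{12}\,\mathrm{open}\ \ge\ \Bigl(1+\frac{5m}{72}\Bigr)kD.$$

*Proof.* Fix a client. For every window $W$ in which it is not smooth, charge $L_W$ to one of its steps in $W$ that is longer than $L_W$.

A step lies in exactly one window of each generation. If its length is $\Delta$, then it is only charged distinct powers of $6$ that are at most $\Delta-1$. These sum to at most $\frac65(\Delta-1)$. Since the route has $k$ steps, its length is at least
$$k+\frac56\sum_{W:\ \text{the client is not smooth in }W}L_W.$$
We sum over all clients and apply Lemma 8 to get
$$\mathrm{conn}\ge kD+\frac5{12}\,D\sum_{W\text{ cheap}}L_W.$$
If $W$ is not cheap, then more than $\lambda S_W\nu_b$ facilities are open in its $b$-th checkpoint for some $b$. They cost more than $L_WD$. Different windows have different checkpoints, so
$$\mathrm{open}\ge D\sum_{W\text{ not cheap}}L_W.$$
The two inequalities and (1) prove the lemma. ∎

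It remains to choose the parameters. Assume that $\lambda\ge400m$. Then $\lambda>300+20m$, which is equivalent to
$$\Bigl(1+\frac m{15}\Bigr)\Bigl(1+\frac{5m}{6\lambda}\Bigr)<1+\frac{5m}{72}.\tag{3}$$
Suppose that we are given a $\lambda$-feasible solution of cost at most $(1+m/15)\,\mathrm{OPT}$. By (3) and Lemmas 6 and 9, its cost is below $(1+5m/72)kD$ if and only if the formula is satisfiable.

*Proof of Theorem 1.* Let $m=\lfloor\log_6k\rfloor$, and increase $\lambda$ to an integer that is at least $400m$. If $k>6^m$, we append levels that each consist of one free facility of capacity $D$ at the sink. This changes no costs. Since $m$ and $\lambda$ are constants, the reduction takes polynomial time. ∎

*Proof of Theorem 2.* Let $\lambda=400m$. Then $m\le\log n=O(m\log m\log s)$.

For the first statement, take $m=\lceil(\log s)^{2/\varepsilon}\rceil$. The reduction takes quasi-polynomial time. For large $s$ we have $\log n\le m^{1+\varepsilon}$, and hence $(\log n)^{1-\varepsilon}\le m^{1-\varepsilon^2}\le m/15$.

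For the second statement, take $m=\lceil\sqrt s\,\rceil$. Then $\log n=O(m\log^2s)$ and $\log\log n\ge\frac12\log s$, so $\log n/(\log\log n)^2=O(m)$. The approximation algorithm would therefore decide 3SAT in time $2^{O(\sqrt s\log^2s)}=2^{o(s)}$. By the sparsification lemma [IPZ01], this contradicts the Exponential Time Hypothesis. ∎

*Proof of Theorem 4(b).* Let $m=\lfloor\log_6k\rfloor$. By appending levels as above, we may assume that $k=6^m$. Suppose that the algorithm exceeds the budget and the capacities by at most $(\log n)^c$. Take $\lambda=\lceil(\log s)^{2c+1}\rceil$. Then $\log n=O(\log s\log\log s)$, and $(\log n)^c\le\lambda/10$ for large $s$. Set $B=\frac{5m}{6\lambda}kD$.

If the formula is satisfiable, then $C^*\le kD$ by Lemma 6. With constant probability, the algorithm finds a $\lambda$-feasible solution with $\mathrm{open}\le mkD/12$ and $\mathrm{conn}\le(1+m/29)kD$. If the formula is unsatisfiable, then no such solution exists: Lemma 9 would give $\mathrm{conn}\ge(1+5m/144)kD$, and $5/144>1/29$. ∎

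## 3 A constant factor for comparable capacities

We now turn to the algorithms. The first one takes any solution that ignores the capacities and repairs it by a flow computation.

**Lemma 10.** *Suppose that we are given a solution with opening cost $\bar F$, connection cost $\bar C$ and arbitrary loads, and an integer $s\ge1$. Let $F^*$ and $C^*$ be the opening and connection cost of an optimal feasible solution. In polynomial time, we can compute a solution with loads at most $u_i+2(s-1)$ and cost at most*
$$\bar F+4\bar C+\frac{u_{\max}}{s}F^*+C^*.$$

*Proof.* Let $c_j$ be the length of the given route of client $j$. We scan the clients by nondecreasing $c_j$. If the route of $j$ shares no facility with the route of an earlier leader, then $j$ becomes a *leader* and is attached to itself. Otherwise, we attach $j$ to an earlier leader $j'$ whose route it meets. In this case $c_{j'}\le c_j$ and $d(j,j')\le 2c_j$.

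We split the clients of each leader into groups of exactly $s$ clients and a remainder of at most $s-1$ clients. A client $j$ in the remainder uses the route of its leader and pays at most $3c_j$. The routes of the leaders are disjoint, so this puts at most $s-1$ clients on any facility. Opening these routes costs at most $\bar F$.

The groups are routed by a min-cost flow. Every leader supplies one unit per group, and every unit has to cross the levels in order. An arc costs $s$ times its length. Facility $i$ admits $\lceil u_i/s\rceil$ units at a price of $f_i$ per unit.

For a fractional solution, let every grouped client $j$ send $1/s$ units from its leader through the facilities of its own optimal route. This is feasible and costs at most
$$\frac{u_{\max}}sF^*+C^*+\sum_{j\text{ grouped}}2c_j.$$
We compute an integral flow that is no more expensive. Its cost covers all facilities that it uses and the routes of all groups from their leaders. A grouped client $j$ pays at most $2c_j$ more, since it starts at its own location. The groups put at most $s\lceil u_i/s\rceil\le u_i+s-1$ clients on facility $i$. Adding up the costs and loads proves the lemma. ∎

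*Proof of Theorem 3.* The algorithm of [ACS99] is a $3$-approximation for the uncapacitated problem, so it yields $\bar F+\bar C\le3\,\mathrm{OPT}$. We apply Lemma 10 with $s=\lceil\varepsilon u_{\min}/2\rceil$. Then $2(s-1)<\varepsilon u_{\min}$ and $u_{\max}/s\le2R/\varepsilon$. ∎

## 4 An $O(\log k)$ factor for the connection cost

In this section we prove Theorem 4(a). By appending free copies of the last level, we may assume that $k=2^h$. We set $r=\lfloor\log_2n\rfloor+1$ and $M=2k(h+1)$. The notation $O_k(\cdot)$ hides factors that depend only on $k$.

### 4.1 Step 1: An LP over nested intervals

We halve the interval $[1,k]$ recursively and call the resulting intervals *dyadic*. A *label* $(I,i,w)$ consists of a dyadic interval $I$, a facility $i$ whose level lies in $I$, and a power of two $w$ with $1\le w\le n$. We call $i$ the *hub* and $w$ the *size*.

A *chain* is a sequence of labels that starts with the interval $[1,k]$, in which every further interval is a half of the previous one and the sizes never increase. There are $n^{O(\log k)}$ chains, and they form a forest under extension. The *roots* have one label, and the *leaves* end with an interval that is a single level. For a chain $c$, let $i_c$ and $w_c$ be its last hub and size. If $c$ is not a root, let $d_c$ be the distance between its last two hubs.

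The LP has a mass $y_c\ge0$ for every chain $c$, and a variable $x_{jc}\ge0$ for every client $j$ and root $c$. Let $y_c(i)$ be the total mass of the leaves with hub $i$ in the subtree of $c$. We minimize
$$\sum_{j}\sum_{c\text{ root}}x_{jc}\,d(j,i_c)+\sum_{c\text{ not a root}}y_cd_c$$
subject to
$$\sum_c x_{jc}=1,\qquad \sum_jx_{jc}=y_c,\qquad x_{jc}\le My_c/w_c\qquad\text{for all clients }j\text{ and roots }c,\tag{4}$$
$$\sum_{c'\text{ child of }c\text{ with interval }I'}y_{c'}=y_c\qquad\text{for all non-leaves }c\text{ and both halves }I',\tag{5}$$
$$y_c(i)\le Mu_i\,y_c/w_c\qquad\text{for all chains }c\text{ and facilities }i,\tag{6}$$
$$\sum_{c\text{ root}}y_c(i)\le u_i\quad\text{for all facilities }i,\qquad\quad\sum_{c\text{ leaf}}f_{i_c}\,y_c/w_c\le2rB.\tag{7}$$

**Lemma 11.** *The LP has a solution of value at most $(2h+1)C^*$.*

*Proof.* Fix a feasible solution with opening cost at most $B$ and connection cost $C^*$. We process its clients in rounds and add up the contributions of the rounds.

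Let $P$ be the set of unprocessed clients at the start of a round. For a facility $i$ used by $P$, let $w(i)$ be the number of its clients in $P$, rounded down to a power of two. The *champion* of a client in a dyadic interval $I$ is the facility on its route within $I$ that maximizes $w$. Ties go to the lowest level. The *team* $(I,i)$ consists of the clients in $P$ whose champion in $I$ is $i$.

Keeping $w$ fixed, we repeatedly pick a nonempty team $(I,i)$ with fewer than $w(i)/M$ members. We remove its members from all teams and postpone them to the next round. Every facility has at most $h+1$ teams, and $\sum_iw(i)\le k|P|$. So at most $(h+1)k|P|/M=|P|/2$ clients are postponed, and there are at most $r$ rounds. Afterwards, every nonempty team $(I,i)$ has at least $w(i)/M$ members. We give it the label $(I,i,w(i))$.

A team $T$ with interval $[1,k]$ defines a root $c$. We set $y_c=|T|$, and $x_{jc}=1$ for $j\in T$. Now let $c$ be a chain that ends with a team $T$, and let $T'$ be a team of one of the two halves with $T\cap T'\ne\emptyset$. The size in the label of $T'$ is at most that of $T$, so $T'$ extends $c$ to a chain $c'$. We set $y_{c'}=y_c|T\cap T'|/|T|$. This satisfies (5), and it satisfies (4) for the clients processed in this round.

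By induction on the depth, the chains that end with a team $T$ have total mass $|T|$. In particular, the leaves with hub $i$ carry as much mass as $i$ has processed clients in this round. This is at most $2w(i)$, and it sums to at most $u_i$ over all rounds. Both parts of (7) follow.

Within a round, the ratio $y_c(i)/y_c$ depends only on the last team $T$ of $c$. Summing over the chains that end with $T$ shows $|T|\cdot y_c(i)/y_c\le u_i$. Since $|T|\ge w_c/M$, we get (6). This inequality is preserved when rounds are added up.

The first sum of the objective is at most $C^*$, because every champion lies on the route of its client. For an interval $I$ and one of its halves $I'$, the second sum counts, for every client, the distance between its champions in $I$ and in $I'$. This is at most the length of its route within $I$. Each of the $h$ depths therefore contributes at most $2C^*$. ∎

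### 4.2 Step 2: Rounding from the roots down

Fix an optimal LP solution and ignore all chains of mass zero.

**Expanding a root.** We create *copies* of chains, and every copy of $c$ has a weight $\psi\le w_c$. We start with one copy of a root $c$ of weight $w_c$. A copy of a leaf opens its hub. A copy of any other chain $c$, with weight $\psi$, does the following for each half of its interval.

1. Let $q_w$ be the fraction of $y_c$ that lies on children of size $w$ in this half. Discard all sizes with $q_w<1/(2hr)$, and scale the remaining fractions to values $q'_w$ that sum to one.
2. For every remaining size $w$, draw $\lceil\psi q_w'/w\rceil$ children of this size in this half, independently and with probabilities proportional to $y$. Create one copy per draw, and divide the weight $\psi q_w'$ evenly among these copies.

There are $r$ sizes, so $q'_w\le\gamma q_w$ for $\gamma=(1-\frac1{2h})^{-1}$, and $\gamma^h\le2$. For every descendant $c'$ of the root $c$, it follows that
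$$\mathbb E[\text{total weight of the copies of }c']\le 2w_c\,y_{c'}/y_c.\tag{8}$$
A copy created in step 2 has weight at most $w$ and at least $\min\{\psi q'_w,\,w/2\}$. Sizes never increase, so the ratio of weight to size drops by a factor of at most $2hr$ from a copy to its child. Hence
$$\text{every copy of }c'\text{ has weight at least }w_{c'}/(2hr)^h.\tag{9}$$

An expansion defines a distribution over routes. Start at the root copy. At every selected copy, select one child copy in each half, with probability proportional to its weight. A copy of weight $\psi$ is then selected with probability $\psi/w_c$, and exactly one leaf copy is selected on every level.

A depth-first traversal of the selected copies visits these leaves in the order of their levels and uses every tree edge at most twice. By (8) and the triangle inequality, the resulting route from $i_c$ has expected length at most
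$$\frac4{y_c}\sum_{c'\text{ below }c}y_{c'}d_{c'}.\tag{10}$$

**Assigning the clients.** Let $N=\sum_{c\text{ root}}My_c/w_c$. By (4), $1\le N\le Mn$. We run $\lceil3N\ln n\rceil$ independent trials.

A trial picks a root $c$ with probability $My_c/(w_cN)$ and expands it. It also marks every client $j$ independently with probability $x_{jc}w_c/(My_c)$, which is at most one by (4). Every client is routed fractionally according to the first trial that marks it.

*Proof of Theorem 4(a).* A trial picks $c$ and marks $j$ with probability $x_{jc}/N$. So $j$ stays unmarked with probability at most $n^{-3}$, and it is served from root $c$ with probability at most $x_{jc}$. By (4), (10) and Lemma 11, the expected connection cost is at most $4(2h+1)C^*$.

The expected number of trials with root $c$ is at most $4M\ln n\cdot y_c/w_c$. By (8), (9) and (7), the expected opening cost is at most
$$4M\ln n\cdot2(2hr)^h\cdot2rB=O_k(\log^{h+2}n)\,B.$$

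For the loads, we use the following Chernoff bound with $\tau=4\ln n$. A sum of independent variables in $[0,\beta]$ with mean $\mu$ exceeds $2\mu+\beta\tau$ with probability at most $e^{-\tau}$. We apply it to $O_k(n\log n)$ sums, so all resulting bounds hold simultaneously with probability $1-o(1)$.

Fix a facility $i$. Let $Z_t$ be the sum of $\psi\,y_c(i)/y_c$ over all copies at depth $t$ in all trials, where $c$ and $\psi$ are the chain and the weight of the copy. By (6), every term is at most $Mu_i$. The terms of $Z_0$ are independent, and $\mathbb E Z_0\le4Mu_i\ln n$ by (7). Given all copies up to depth $t$, the terms of $Z_{t+1}$ are independent, and their sum has mean at most $\gamma Z_t\le2Z_t$. Therefore
$$Z_0=O(Mu_i\log n)\qquad\text{and}\qquad Z_{t+1}\le4Z_t+Mu_i\tau.$$
We conclude that $Z_h=O_k(u_i\log n)$. Notice that $Z_h$ is the total weight of the leaf copies with hub $i$.

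A trial with root $c$ marks $w_c/M$ clients in expectation, and thus at most $(1+\tau)w_c$ clients by the Chernoff bound. Each client that it serves puts load $\psi/w_c$ on a leaf copy of weight $\psi$. So the load of $i$ is at most $(1+\tau)Z_h=O_k(u_i\log^2n)$.

By Markov's inequality, both costs are at most four times the bounds on their expectations with probability at least $1/2$. With probability $1/2-o(1)$, all clients are served as well and the load bounds hold. A final min-cost flow on the open facilities, with the load bounds rounded up, makes the routes integral. ∎

## References

[ACS99] K. Aardal, F. A. Chudak, D. B. Shmoys. A 3-approximation algorithm for the $k$-level uncapacitated facility location problem. *Inform. Process. Lett.*, 1999.

[ALM+98] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.

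[AS98] S. Arora, S. Safra. Probabilistic checking of proofs: a new characterization of NP. *J. ACM*, 1998.

[ASS17] H.-C. An, M. Singh, O. Svensson. LP-based algorithms for capacitated facility location. *SIAM J. Comput.*, 2017.

[BCG09] M. Bateni, M. Charikar, V. Guruswami. MaxMin allocation via degree lower-bounded arborescences. *STOC*, 2009.

[BGG12] M. Bansal, N. Garg, N. Gupta. A 5-approximation for capacitated facility location. *ESA*, 2012.

[BGK+18] I. O. Bercea, M. Groß, S. Khuller, A. Kumar, C. Rösner, D. R. Schmidt, M. Schmidt. On the cost of essentially fair clusterings. arXiv:1811.10319, 2018.

[BK01] A. Bumb, W. Kern. A simple dual ascent algorithm for the multilevel facility location problem. *APPROX*, 2001.

[CGNS08] J. Chuzhoy, A. Gupta, J. Naor, A. Sinha. On the approximability of some network design problems. *ACM Trans. Algorithms*, 2008.

[Dab26] R. Dabas. A constant-factor approximation for capacitated facility location with outliers. arXiv:2611.04094, 2026.

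[DL26] H. Dai, S. Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348, 2026.

[DWX10] D. Du, X. Wang, D. Xu. An approximation algorithm for the $k$-level capacitated facility location problem. *J. Comb. Optim.*, 2010.

[Fei98] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM*, 1998.

[GK99] S. Guha, S. Khuller. Greedy strikes back: improved facility location algorithms. *J. Algorithms*, 1999.

[GKR00] N. Garg, G. Konjevod, R. Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. *J. Algorithms*, 2000.

[IPZ01] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.

[IW91] M. Imase, B. M. Waxman. Dynamic Steiner tree problem. *SIAM J. Discrete Math.*, 1991.

[KS12] R. Krishnaswamy, M. Sviridenko. Inapproximability of the multi-level uncapacitated facility location problem. *SODA*, 2012.

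[KT02] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM*, 2002.

[LR10] J. R. Lee, P. Raghavendra. Coarse differentiation and multi-flows in planar graphs. *Discrete Comput. Geom.*, 2010.

[LY94] C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. *J. ACM*, 1994.

[PTW01] M. Pál, É. Tardos, T. Wexler. Facility location with nonuniform hard capacities. *FOCS*, 2001.

[Raz98] R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.

[ZX26] J. Zhao, M. Xiao. A constant-factor approximation for capacitated-cable facility location with hard facility capacities. arXiv:2611.40341, 2026.
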